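\documentclass[11pt]{amsart}
\usepackage{enumerate}
\usepackage{amssymb, amsmath}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\F{{\mathbb F}}
\def\D{{\mathcal D}}
\def\A{{\mathcal A}}
\def\OO{{\mathcal O}}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ord}{ord}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\title[Uniform Mordell bounds cannot be polynomial in the rank]{Uniform Mordell bounds in positive characteristic cannot be polynomial in the rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every prime $p$, we construct non-isotrivial curves of a fixed genus over $\overline{\F}_p(t)$ that have Mordell--Weil rank at most $r$ and at least $\exp(\eta(\log r)^2)$ rational points, where $\eta>0$ depends only on $p$ and $r$ is arbitrarily large. Hence the exponential function of the rank in the bound of Buium and Voloch cannot be replaced by a polynomial. For $p=2$ the curves have genus $2$.
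\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $p$ be a prime and let $k$ be an algebraic closure of $\F_p$. We will exhibit curves of one fixed genus over $k(t)$ whose rational points, although finite in number, outnumber any given power of the rank of the Jacobian.

All curves are smooth, projective and geometrically connected. Let $K$ be a finite separable extension of $\F_p(t)$ or of $k(t)$, and let $C$ be a curve of genus $g\geq 2$ over $K$. Its \emph{Mordell--Weil rank} is
$$
\rank \Jac(C)(K)=\dim_{\Q}\bigl(\Jac(C)(K)\otimes\Q\bigr).
$$
The curve $C$ is \emph{isotrivial} if over $\overline{K}$ it becomes isomorphic to a curve defined over $k$. If $C$ is not isotrivial, then $C(K)$ is finite by a theorem of Samuel \cite{Sam}.

The \emph{Kodaira--Spencer class} of $C$ is the obstruction, in $H^1(C,T_C)$, to extending the derivation $d/dt$ of $K$ to a derivation of the sheaf $\OO_C$. Its vanishing is unaffected by separable algebraic extensions of $K$. It vanishes when $C$ is defined over $K^p$. It also vanishes when $C$ is isotrivial, because an isomorphism between curves of genus at least $2$ is always defined over a separable extension. For curves with nonzero Kodaira--Spencer class, Buium and Voloch \cite{BV} proved that
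\begin{equation}\label{BVbound}
\# C(K)\leq c(p,g)\, p^{\,\rank \Jac(C)(K)},
\end{equation}
with an explicit constant $c(p,g)$.

It is natural to ask whether the right-hand side of \eqref{BVbound} can be replaced by a polynomial in the rank. We show that this is impossible in every positive characteristic.

\begin{thm}\label{main}
Let $p$ be a prime and $g=p^2(p-1)/2$. There is a constant $\kappa=\kappa(p)$ such that for every integer $d\geq 1$ some curve $C_d$ of genus $g$ over $\F_p(t)$ satisfies the three conditions below:
\begin{enumerate}[{\rm (i)}]
\item its Kodaira--Spencer class is nonzero $($in particular, $C_d$ is not isotrivial$);$
\item $\rank \Jac(C_d)(k(t))\leq \kappa\, p^{32d};$ and
\item $\# C_d(\F_q(t))> p^{6d(d-1)}$, where $q=p^{4d}$.
\end{enumerate}
\end{thm}

Fix $\eta<3/(512\log p)$, let $r$ be large, and take the largest $d$ with $\kappa p^{32d}\leq r$. We obtain a non-isotrivial curve of genus $g$ over $k(t)$ with rank at most $r$ and at least
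\begin{equation}\label{growth}
\exp\bigl(\eta(\log r)^2\bigr)
\end{equation}
rational points. We have not tried to optimize $\eta$. The curves are explicit, and their equations are given in \eqref{family} and \eqref{choices}. They are all twists of base changes of one curve, so the same growth occurs for a single curve as the field varies.

\begin{cor}\label{onecurve}
Let $\eta<3/(512\log p)$. There is a curve $X$ of genus $p^2(p-1)/2$ over the rational function field $\F_p(s)$, with nonzero Kodaira--Spencer class, such that for every sufficiently large $r$ some finite separable extension $L$ of $\F_p(s)$ satisfies
$$
\rank\Jac(X)(L)\leq r \qquad\textrm{and}\qquad \#X(L)\geq \exp\bigl(\eta(\log r)^2\bigr).
$$
For $p=2$ one may take for $X$ the curve $z^2+z=(u^2+u)^3/s^3$ of genus $2$.
\end{cor}

The problem of bounding the number of rational points in terms of the genus and the rank goes back to Mazur \cite{Maz}. In characteristic zero, a bound exponential in the rank was established by Dimitrov, Gao and Habegger \cite{DGH}, and K\"uhne \cite{Kuh} removed its dependence on the degree of the number field. For the analogous problem in a torus, namely the unit equation, Erd\H{o}s, Stewart and Tijdeman \cite{EST} showed that no polynomial bound holds. Their argument uses the many multiplicatively independent numbers of small height supplied by the primes, and nothing comparable is available in a Jacobian. In characteristic $p$, Concei\c{c}\~ao, Ulmer and Voloch \cite{CUV} proved that the number of points on non-isotrivial curves of fixed genus is unbounded, following non-smooth examples of Abramovich and Voloch \cite{AV}. We are not aware of an earlier superpolynomial lower bound in terms of the rank for non-isotrivial curves in characteristic $p$, or for any curves in characteristic zero. Our method says nothing about characteristic zero, and a large gap remains between \eqref{growth} and \eqref{BVbound}.

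The construction uses Ore's ring of additive polynomials and its adjoint operation \cite{Ore, Poo}. The correspondence between factorizations of a self-adjoint element of this ring and maps between Artin--Schreier curves is familiar from the work of van der Geer and van der Vlugt \cite{GV}; see also Elkies \cite{Elk} for the associated Mordell--Weil lattices. On its own, that correspondence produces points only on isotrivial curves. Counts of the shape \eqref{growth} appear in Kani's examples of function fields with many subfields \cite{Kan}. The new step here is to combine each factorization with its adjoint. The resulting point satisfies a second Artin--Schreier equation, and that equation makes the curve vary in moduli.

Here is a plan of the paper. Section \ref{ranksection} recalls the upper bound for ranks that we need. Section \ref{oresection} collects facts about additive operators. In Section \ref{factorsection} we choose subspaces at one prime of the center of Ore's ring and obtain many distinct solutions of a single operator equation. In Section \ref{isosection} we introduce our curves and verify that they are smooth and have nonzero Kodaira--Spencer class. In Section \ref{lastsection} we convert the operators of Section \ref{factorsection} into rational points and deduce Theorem \ref{main} and Corollary \ref{onecurve}.

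\section{Ranks of Abelian Varieties over Function Fields}\label{ranksection}

For a function field $L$ of one variable over $k$, we write $g_L$ for its genus. We need the semistable case of the rank bound of Ogg, Shafarevich and Grothendieck.

\begin{prop}[\cite{Ogg, Ray}]\label{OSG}
Let $\A$ be an abelian variety of dimension $g$ over $L$ that has semistable reduction everywhere and bad reduction at $N$ places. Then
$$
\rank \A(L)\leq 4g\,g_L+2gN .
$$
\end{prop}

The usual form of this bound is $2g(2g_L-2)+\deg\mathfrak{f}+4g_0$, where $\mathfrak{f}$ is the conductor and $g_0\leq g$ is the dimension of the $L/k$-trace. It applies to $\A(L)$ modulo the $k$-points of the trace. Those points are torsion because $k=\overline{\F}_p$, and $\deg\mathfrak{f}\leq 2gN$ in the semistable case.

\begin{lemma}\label{ranklemma}
Let $\A$ be an abelian variety over $k(s)$. There is a constant $\beta=\beta(\A)$ such that every finite extension $L$ of $k(s)$ satisfies
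$$
\rank \A(L)\leq \beta\,\bigl(g_L+[L:k(s)]\bigr).
$$
\end{lemma}
\begin{proof}
By the semistable reduction theorem \cite[Expos\'e IX]{SGA}, there is a finite extension $L_0$ of $k(s)$ over which $\A$ is semistable everywhere. Let $N_0$ be the number of its bad places over $L_0$. Let $L_1$ be a compositum of $L$ and $L_0$, and put
$$
n_1=[L_1:L]\leq [L_0:k(s)],\qquad n_2=[L_1:L_0]\leq [L:k(s)].
$$
Over $L_1$, the variety $\A$ is semistable with at most $n_2N_0$ bad places. Castelnuovo's inequality \cite[Theorem 3.11.3]{Sti} gives
$$
g_{L_1}\leq n_1g_L+n_2g_{L_0}+(n_1-1)(n_2-1).
$$
Since $\A(L)\subseteq \A(L_1)$, the lemma follows from Proposition \ref{OSG}.
\end{proof}

\section{On Ore's Ring of Additive Operators}\label{oresection}

From now on we fix an integer $d\geq 1$ and set
$$
m=2d,\qquad n=4d,\qquad q=p^n .
$$
Let $\D$ be the ring of finite sums $\sum_{i\in\Z} a_iF^i$ with $a_i\in\F_q$, multiplied according to the rule $Fa=a^pF$. The \emph{width} of a nonzero element is the difference between the largest and the smallest exponent occurring in it. The ring $\D$ has no zero divisors, and widths add under multiplication. The element
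$$
T=F^n
$$
is central, and $\D$ is a free module of rank $n^2$ over $\F_p[T,T^{-1}]$.

We call an element \emph{even} if all its exponents are even, and \emph{odd} if they are all odd. This gives a grading of $\D$ by $\Z/2\Z$. The \emph{adjoint}
$$
\Bigl(\sum a_iF^i\Bigr)^{*}=\sum F^{-i}a_i
$$
satisfies $(RS)^*=S^*R^*$ and $R^{**}=R$, and it preserves width and parity. We call $R$ \emph{symmetric} if $R^*=R$.

The ring $\D$ acts on any perfect field containing $\F_q$, by $(\sum a_iF^i)(x)=\sum a_ix^{p^i}$. We write $\ker R$ for the kernel of $R$ on $k$. If $R$ has width $\ell$, then $|\ker R|=p^{\ell}$. Every kernel is stable under $T$. Even elements are $\F_{p^2}$-linear and odd elements are $\F_{p^2}$-semilinear, so the kernels of both are $\F_{p^2}$-subspaces.

Let $U$ be a finite $T$-stable $\F_{p^2}$-subspace of $k$. The polynomial $\prod_{x\in U}(Y-x)$ is $\F_{p^2}$-linear \cite[Chapter 1]{Gos} and has coefficients in $\F_q$. It therefore defines an even element $P_U$ of $\D$. This element is a monic polynomial in $F$ with nonzero constant term, and its kernel is $U$.

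\begin{lemma}[Ore]\label{division}
An element $R$ of $\D$ vanishes on $U$ if and only if $R\in\D P_U$.
\end{lemma}
\begin{proof}
Suppose that $R(U)=0$. After multiplying on the left by a power of $F$, we may assume that $R$ is a polynomial in $F$. Divide $R$ on the right by $P_U$. The remainder vanishes on $U$ and has smaller degree than $P_U$, so it is zero. The converse is clear.
\end{proof}

Fix a monic irreducible cubic polynomial $\pi\in\F_p[T]$. Then $\pi^*=\pi(T^{-1})$ is coprime to $\pi$ in $\F_p[T,T^{-1}]$. Otherwise inversion would permute the three roots of $\pi$ and fix one of them, which would then be $\pm1$. Put
$$
V=\ker\pi,\qquad V'=\ker\pi^*,\qquad \nu=\pi\pi^* .
$$
The spaces $V$ and $V'$ have $p^{3n}$ elements each, they are stable under $\D$, and $V\cap V'=0$.

\begin{lemma}\label{duality}
For every $R\in\D$ we have $|R(V)|=|R^*(V')|$.
\end{lemma}
\begin{proof}
The space $V$ has dimension $n$ over the field $\F_p[T]/(\pi)\cong\F_{p^3}$. By Lemma \ref{division}, the homomorphism $\D/\pi\D\rightarrow\End_{\F_{p^3}}(V)$ is injective. Both rings have $p^{3n^2}$ elements, so it is an isomorphism. Hence the left ideal and the right ideal generated by $R$ in $\D/\pi\D$ each have $|R(V)|^n$ elements. The same statements hold for $\pi^*$ and $V'$. Finally, the adjoint induces a bijection from the left ideal generated by $R$ in $\D/\pi\D$ to the right ideal generated by $R^*$ in $\D/\pi^*\D$.
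\end{proof}

Let $\Omega$ be a perfect field containing $\F_q$. For $x,x'\in\Omega$, we write $x\equiv x'$ if $x-x'=z^p-z$ for some $z\in\Omega$. We have $x^{p^i}\equiv x$ for all $i\in\Z$, and so $x\,a\,(x')^{p^i}\equiv (ax)^{p^{-i}}x'$. Summing over monomials gives
\begin{equation}\label{adjoint}
x\,R(x')\equiv R^*(x)\,x' \qquad (R\in\D,\ \ x,x'\in\Omega).
\end{equation}

\begin{lemma}\label{quadratic}
Let $R_1,R_2\in\D$ be odd elements with $R_1+R_1^*=R_2+R_2^*$. Then $\sigma R_1(\sigma)\equiv\sigma R_2(\sigma)$ for every $\sigma\in\Omega$.
\end{lemma}
\begin{proof}
The element $R=R_1-R_2$ satisfies $R^*=-R$ and has no constant term. Therefore $R=S-S^*$, where $S$ is the sum of the terms of $R$ with positive exponent. Now apply \eqref{adjoint} to $S$ with $x=x'=\sigma$.
\end{proof}

\section{Factoring a Symmetric Operator at a Prime}\label{factorsection}

\textbf{Definition}. A subspace of $V$ or of $V'$ is \emph{admissible} if it is an $\F_{p^2}$-subspace and is stable under $T$.

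\medskip

We will attach to each admissible subspace of $V$ a solution $W$ of one fixed equation $W^*BW=\nu B$. This is an analogue of Kneser's construction of the neighbors of a lattice \cite{Kne}.

One observation will be used several times. If $U\subseteq V$ is admissible and $P=P_U$, then $\pi=QP$ for some even $Q$, by Lemma \ref{division}. As $\pi$ is central, $PQP=\pi P$. Cancelling $P$ and taking adjoints, we get
\begin{equation}\label{PQ}
QP=PQ=\pi,\qquad P^*Q^*=Q^*P^*=\pi^* .
\end{equation}
In particular $\ker Q\subseteq V$, while $\ker P^*$ and $\ker Q^*$ lie in $V'$. The same holds with the roles of $(\pi,V)$ and $(\pi^*,V')$ exchanged.

\begin{lemma}\label{remove}
Let $S\in\D$ be nonzero, odd and symmetric, and let $U$ be an admissible subspace contained in $\ker S$. Then $S=P_U^*S_1P_U$, where $S_1$ is odd and symmetric.
\end{lemma}
\begin{proof}
We treat the case $U\subseteq V$; the other case is identical. Put $P=P_U$ and write $S=RP$. Since $S=S^*=P^*R^*$, we have $R^*(U)\subseteq\ker P^*\subseteq V'$. On the other hand $R^*(U)\subseteq V$. Hence $R^*(U)=0$, and Lemma \ref{division} gives $R^*=S_1P$ for some $S_1\in\D$. Thus $S=P^*S_1P$. Because $\D$ has no zero divisors and $P$ is even, $S_1$ is odd and symmetric.
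\end{proof}

\begin{lemma}\label{constant}
If $U$ is admissible, then the constant term of $P_U$ is a $(p+1)$-th power in $\F_q^{\times}$.
\end{lemma}
\begin{proof}
Choose one nonzero vector on each $\F_{p^2}$-line in $U$, and let $\Delta$ be the product of these vectors in $k$. The constant term of $P_U$ is
$$
\prod_{x\in U\setminus\{0\}}(-x)=\pm\Delta^{p^2-1}.
$$
Since $T$ permutes the lines, $\Delta^q=\varepsilon\Delta$ for some $\varepsilon\in\F_{p^2}^{\times}$. The operator $T^{p^3-1}$ is the identity on $V$ and on $V'$, so $\varepsilon^{p^3-1}=1$. As $\gcd(p^3-1,p^2-1)=p-1$, we get $\varepsilon^{p-1}=1$, and hence $\Delta^{p-1}\in\F_q$. It remains to note that $\pm1$, like every element of $\F_p^{\times}$, is a $(p+1)$-th power in $\F_{p^2}$.
\end{proof}

We now introduce four elements of the commutative subring $\F_p[F,F^{-1}]$:
$$
B=F+F^{-1},\qquad H=F^m-F^{-m},\qquad G=H/B,\qquad A=G^2B .
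$$
The quotient $G$ exists because $F^2+1$ divides $F^{4d}-1$. It is odd, its exponents lie between $1-m$ and $m-1$, and $G^*=-G$. The element
\begin{equation}\label{AB}
AB=BA=H^2=T^{-1}(T-1)^2
\end{equation}
is central. Since $\pi(1)\neq0$, it acts bijectively on $V$ and on $V'$. The same is therefore true of $A$ and $B$.

\begin{prop}\label{neighbor}
For every admissible $M\subseteq V$ there is an even element $W=W_M$ of $\D$, with smallest exponent $0$ and largest exponent $3n$, such that
\begin{equation}\label{WBW}
W^*BW=\nu B,
\end{equation}
and
\begin{equation}\label{kernels}
V\cap\ker W=M,\qquad |V'\cap\ker W|=|V|/|M| .
\end{equation}
\end{prop}
\begin{proof}
Let $|M|=p^{\ell}$, put $P=P_M$, and take $Q$ as in \eqref{PQ}. Then $Q$ has width $3n-\ell$, and
$$
\nu B=\pi^*B\pi=P^*SP,\qquad\textrm{where}\quad S=Q^*BQ .
$$
The element $S$ is odd and symmetric, of width $2(3n-\ell)+2$. The operator $BQ$ is bijective on $V'$, and $\ker Q^*\subseteq V'$. Hence the admissible subspace $U=V'\cap\ker S$ has $p^{3n-\ell}$ elements. By Lemma \ref{remove}, $S=P_U^*S_1P_U$, where $S_1$ is odd and symmetric of width $2$. Thus
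$$
S_1=bF+F^{-1}b \qquad\textrm{for some}\quad b\in\F_q^{\times}.
$$

Put $W_0=P_UP$, so that $W_0^*S_1W_0=\nu B$. The element $W_0$ is an even monic polynomial in $F$ of degree $3n$. By Lemma \ref{constant}, its constant term $w_0$ is a $(p+1)$-th power in $\F_q^{\times}$. Comparing the coefficients of $F^{3n+1}$ in $W_0^*S_1W_0=\nu B$, we find $w_0b=\pi(0)\in\F_p^{\times}$. So $b=\lambda^{p+1}$ for some $\lambda\in\F_q^{\times}$, which means that $S_1=\lambda B\lambda$. Therefore $W=\lambda W_0$ satisfies \eqref{WBW}. Finally, \eqref{kernels} holds because $P_U$ is bijective on $V$ and $P$ is bijective on $V'$.
\end{proof}

Equation \eqref{WBW} has a companion with $W$ and $W^*$ in the opposite order. By \eqref{AB} and \eqref{WBW},
$$
(WAW^*)(BW)=WA\,\nu B=\nu H^2W=(\nu A)(BW),
$$
and cancelling $BW$ gives
\begin{equation}\label{WAW}
WAW^*=\nu A .
\end{equation}
We fix a choice of $W_M$ for each $M$ and define
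\begin{equation}\label{defZ}
Z_M=W_M\,G\,W_M^*,\qquad Z_{\circ}=\nu G .
\end{equation}

\begin{lemma}\label{Zlemma}
Let $Z$ be $Z_{\circ}$ or one of the elements $Z_M$. Then $Z$ is odd, its exponents have absolute value less than $14d$, and
\begin{equation}\label{Zequations}
Z^*=-Z,\qquad Z^*BZ=-\nu^2A .
\end{equation}
\end{lemma}
\begin{proof}
The exponents of $Z$ have absolute value at most $3n+m-1=14d-1$. The parity of $Z$ and the first equation follow from the corresponding properties of $G$. The second equation is immediate for $Z_{\circ}$. For $Z=WGW^*$, equations \eqref{WBW} and \eqref{WAW} give
$$
Z^*BZ=-WG\,(W^*BW)\,GW^*=-\nu\,WAW^*=-\nu^2A . \qedhere
$$
\end{proof}

It remains to show that many of the $Z_M$ are distinct.

\medskip

\textbf{Definition}. An admissible subspace $M$ of $V$ is \emph{transverse} if $V=M\oplus F^m(M)$.

\begin{lemma}\label{distinct}
Distinct transverse subspaces $M$ give distinct elements $Z_M$.
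\end{lemma}
\begin{proof}
Let $M$ be transverse, and write $W=W_M$, $Z=Z_M$ and $\mu=|M|=|V|^{1/2}$. By \eqref{kernels}, both $W(V)$ and $W(V')$ have $\mu$ elements. By Lemma \ref{duality}, so do $W^*(V')$ and $W^*(V)$. Thus $\ker W^*$ meets each of $V$ and $V'$ in $\mu$ elements. Since $|\ker W^*|=p^{3n}=\mu^2$, it is contained in $V\oplus V'$.

By \eqref{WAW}, we have $AW^*(V)\subseteq V\cap\ker W=M$. Apply $B$ to this inclusion. The operator $BA=H^2$ acts bijectively on $V$ and preserves every $T$-stable subspace, so $W^*(V)\subseteq B(M)$. Both sides have $\mu$ elements, and hence they are equal. As $H=F^m(1-T^{-1})$, it follows that
$$
Z(V)=WGB(M)=WH(M)=W\bigl(F^m(M)\bigr).
$$
This space has $\mu$ elements because $F^m(M)\cap M=0$. By Lemma \ref{duality} and the relation $Z^*=-Z$, the space $Z(V')$ also has $\mu$ elements. So the kernel of $Z$ on $V\oplus V'$ has $\mu^2$ elements. It contains $\ker W^*$, and we conclude that
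\begin{equation}\label{recover}
\ker W^*=(V\oplus V')\cap\ker Z .
\end{equation}

Now let $M_1$ be transverse with $Z_{M_1}=Z$, and put $W_1=W_{M_1}$. By \eqref{recover}, the elements $W^*$ and $W_1^*$ have the same kernel. They also have the same smallest and largest exponents. Lemma \ref{division} therefore gives $W_1^*=\gamma W^*$ with $\gamma\in\F_q^{\times}$, that is, $W_1=W\gamma$. From \eqref{WBW} we get $\gamma B\gamma=B$, so $\gamma^{p+1}=1$ and $\gamma\in\F_{p^2}$. Hence $M_1=\gamma^{-1}M=M$.
\end{proof}

\begin{lemma}\label{count}
There are at least $p^{6d(d-1)}$ transverse subspaces.
\end{lemma}
\begin{proof}
The cubic $\pi$ stays irreducible over $\F_{p^2}$, so $E=\F_{p^2}[T]/(\pi)$ is a field with $p^6$ elements. The admissible subspaces of $V$ are exactly its $E$-subspaces.

The space $V$ has dimension $6d$ over $\F_{p^2}$, and $F^2$ acts on it linearly. A nonzero polynomial in $F^2$ over $\F_{p^2}$ of degree less than $6d$ has a kernel smaller than $V$. So the minimal polynomial of $F^2$ on $V$ has degree $6d$, and there is a cyclic vector $x_0$. Since $T=(F^2)^{2d}$, the vectors $F^{2i}(x_0)$ with $0\leq i<2d$ form a basis of $V$ over $E$. Let $M_0$ be the $E$-span of those with $0\leq i<d$. The map $F^m=(F^2)^d$ is $E$-linear, and $V=M_0\oplus F^m(M_0)$.

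For a nilpotent $\varphi\in\End_E(M_0)$, consider the graph
$$
M_{\varphi}=\{x+F^m(\varphi x):\ x\in M_0\}.
$$
Suppose that $x+F^m(\varphi x)=F^m\bigl(x'+F^m(\varphi x')\bigr)$ with $x,x'\in M_0$. Then $x'=\varphi x$ and $x=T\varphi x'=T\varphi^2x$. Nilpotence forces $x=0$, so $M_{\varphi}$ is transverse. Distinct maps $\varphi$ have distinct graphs. By the theorem of Fine and Herstein \cite{FH}, the number of nilpotent $d\times d$ matrices over $E$ is $|E|^{d(d-1)}=p^{6d(d-1)}$.
\end{proof}

\section{Ruling Out Isotriviality}\label{isosection}

The two relations in \eqref{Zequations} will lead to two Artin--Schreier equations,
$$
u^p-u=cy,\qquad z^p-z=y^{p+1}-f .
$$
In this section we study the curve obtained by eliminating $y$. The ground field is imperfect, so the choice of $c$ needs care if the curve is to be smooth and also to have nonzero Kodaira--Spencer class. Put
$$
e=0\ \ \textrm{if}\ \ p=2,\qquad e=1\ \ \textrm{if}\ \ p\ \textrm{is odd}.
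$$

\begin{prop}\label{curveprop}
Let $K$ be a field of characteristic $p$, let $s\in K^{\times}$ and $f\in K$, and put $c=s^{p^e}$. The equation
\begin{equation}\label{family}
z^p-z=\left(\frac{u^p-u}{c}\right)^{p+1}-f
\end{equation}
defines an affine open subset of a curve $C(s,f)$ of genus $p^2(p-1)/2$ over $K$. A derivation $x\mapsto x'$ of $K$ with $s'\neq0$ does not extend to a derivation of $\OO_{C(s,f)}$.
\end{prop}

We begin the proof with some remarks that apply in every characteristic. The affine curve \eqref{family} is smooth, since the partial derivative of $z^p-z$ is $-1$. Put
$$
\alpha=s^{-(p+1)}.
$$
If $s'\neq 0$, then $\alpha'\neq0$.

Suppose that $C=C(s,f)$ has been shown to be smooth of genus at least $2$, and that $\delta$ is an extension of the given derivation to $\OO_C$. Two such extensions differ by a global vector field, which must be zero. Hence $\delta$ commutes with the automorphism $z\mapsto z+1$. The function $\delta u$ is therefore invariant under this automorphism. It is also regular on \eqref{family}, so
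\begin{equation}\label{deltau}
\delta u\in K[u].
\end{equation}
In each of the two cases below, we first describe $C$ at infinity and then show that \eqref{deltau} leads to a contradiction there.

\subsection{Characteristic $2$}

The equation is $z^2+z=\alpha(u^2+u)^3+f$. With $v=1/u$ and $\zeta=z/u^3$ it becomes
\begin{equation}\label{chart}
\zeta^2+v^3\zeta=\alpha(1+v)^3+fv^6 .
\end{equation}
Along $v=0$ the partial derivative with respect to $v$ equals $\alpha\neq0$. The two charts therefore glue to a smooth double cover of $\mathbb{P}^1$. The direct image of its structure sheaf is $\OO\oplus\OO(-3)$, so this cover is geometrically connected and has genus $2$.

If $\delta$ exists, then
\begin{equation}\label{deltaz}
\delta z=\alpha'(u^2+u)^3+f'+\alpha(u^2+u)^2\,\delta u
\end{equation}
is a polynomial in $u$, and
$$
\delta\zeta=\frac{\delta z}{u^3}+\frac{\delta u}{u}\,\zeta .
$$
The coordinate ring of \eqref{chart} is $K[v]\oplus K[v]\zeta$, and it contains $\delta\zeta$. Hence $\deg\delta z\leq3$ and $\deg\delta u\leq1$. But when $\deg\delta u\leq 1$, the right-hand side of \eqref{deltaz} has degree $6$, because $\alpha'\neq0$. This is a contradiction.

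\subsection{Odd Characteristic}

Here the right-hand side of \eqref{family} is
$$
\alpha^p\bigl(u^{p^2+p}-u^{p^2+1}-u^{2p}+u^{p+1}\bigr)-f .
$$
The substitution $z=w+\alpha(u^{p+1}-u^2)$ turns the equation into
\begin{equation}\label{reduced}
w^p-w=h(u):=-\alpha^pu^{p^2+1}+(\alpha^p+\alpha)u^{p+1}-\alpha u^2-f .
\end{equation}
The degree of $h$ is prime to $p$. So \eqref{reduced} is geometrically irreducible, and the infinite place of $K(u)$ is totally ramified in it. The normal projective model thus has a single point at infinity, where
$$
\ord(u)=-p,\qquad \ord(w)=-(p^2+1).
$$
This point is regular and $K$-rational, and hence smooth. By the genus formula for Artin--Schreier covers \cite[Proposition 3.7.8]{Sti}, the genus is $(p-1)(\deg h-1)/2=p^2(p-1)/2$.

If $\delta$ exists, then applying it to \eqref{reduced} gives
$$
-\delta w=\alpha'(u^{p+1}-u^2)-f'+\frac{\partial h}{\partial u}\,\delta u .
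$$
The polynomial $\partial h/\partial u$ has degree $p^2>p+1$. By \eqref{deltau}, it follows that $\delta w$ is a polynomial in $u$ of degree at least $p+1$, whether or not $\delta u$ is zero. The function $u^p/w$ has order $1$ at infinity, so it is regular there. However, $\delta(u^p/w)=-u^p\,\delta w/w^2$ has order at most
$$
-p^2-p(p+1)+2(p^2+1)=2-p<0 .
$$
This contradiction finishes the proof of Proposition \ref{curveprop}. \qed

\section{Concluding the argument}\label{lastsection}

Let $\Omega$ be the perfect closure of $\F_q(t)$, and set
\begin{equation}\label{choices}
s=t+t^{q^8},\qquad \sigma=t^{p^eq^4},\qquad y_{\circ}=Z_{\circ}(\sigma),\qquad f=y_{\circ}^{\,p+1},
\end{equation}
with $Z_{\circ}$ as in \eqref{defZ}. We have $\sigma=t^{p^{16d+e}}$. The element $Z_{\circ}$ has coefficients in $\F_p$ and exponents of absolute value less than $14d$. So $y_{\circ}$ is a polynomial in $\F_p[t]$ of degree at most $p^{30d}$. We define
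$$
C_d=C(s,f),
$$
which is a curve of genus $g$ over $\F_p(t)$. Since $ds/dt=1$, Proposition \ref{curveprop} gives part (i) of Theorem \ref{main}.

Next we count points. For a transverse subspace $M$, put $Z=Z_M$ and $y=Z(\sigma)$. By Lemma \ref{Zlemma}, we have $y\in\F_q[t]$. The coefficients of $y$ determine $Z$, so Lemmas \ref{distinct} and \ref{count} provide at least $p^{6d(d-1)}$ distinct polynomials $y$. By \eqref{adjoint},
$$
y^{p+1}=Z(\sigma)\cdot(FZ)(\sigma)\equiv\sigma\cdot(Z^*FZ)(\sigma).
$$
The element $R=Z^*FZ$ is odd, and $R+R^*=Z^*BZ=-\nu^2A$ by \eqref{Zequations}. The same statements hold for $Z_{\circ}$ and $y_{\circ}$. Lemma \ref{quadratic} now shows that
\begin{equation}\label{first}
y^{p+1}-f\equiv0 .
\end{equation}
Moreover, $c=s^{p^e}=\Theta(\sigma)$, where $\Theta=T^4+T^{-4}$ is even, central and symmetric. The element $\Theta Z$ is odd and satisfies $\Theta Z+(\Theta Z)^*=0$. Using \eqref{adjoint} and Lemma \ref{quadratic} again, we obtain
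\begin{equation}\label{second}
cy=\Theta(\sigma)\cdot Z(\sigma)\equiv\sigma\cdot(\Theta Z)(\sigma)\equiv0 .
\end{equation}
By \eqref{first} and \eqref{second}, there are $p^2$ pairs $(u,z)\in\Omega^2$ with
$$
u^p-u=cy,\qquad z^p-z=y^{p+1}-f .
$$
Such $u$ and $z$ are both separable and purely inseparable over $\F_q(t)$, so they lie in $\F_q(t)$. Each pair is a point of \eqref{family}, and $u$ determines $y$. Therefore
\begin{equation}\label{points}
\#C_d(\F_q(t))\geq p^{6d(d-1)+2},
\end{equation}
which proves part (iii).

To bound the rank, let $X=C(s,0)$, regarded as a curve over the rational function field $\F_p(s)$. As such, $X$ does not depend on $d$. Choose $\theta$ with $\theta^p-\theta=-f$ and put $L=k(t,\theta)$. The map $(u,z)\mapsto(u,z-\theta)$ is an isomorphism from $C_d$ to $X$ over $\F_p(t,\theta)$. We have
$$
[L:k(s)]\leq pq^8\qquad\textrm{and}\qquad g_L\leq\frac{(p-1)\deg f}{2}\leq\frac{(p^2-1)\,p^{30d}}{2}\leq q^8 .
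$$
Lemma \ref{ranklemma}, applied to $\Jac(X)$, gives
\begin{equation}\label{rankbound}
\rank\Jac(C_d)(k(t))\leq\rank\Jac(X)(L)\leq\beta\,(p+1)\,q^8=\kappa\,p^{32d},
\end{equation}
where $\kappa=\beta(p+1)$ depends only on $p$. This proves part (ii), and Theorem \ref{main} follows.

Finally, the Kodaira--Spencer class of $X$ over $\F_p(s)$ is nonzero, by Proposition \ref{curveprop} applied to $d/ds$. The field $L_d=\F_q(t,\theta)$ is a finite separable extension of $\F_p(s)$ contained in $L$. By \eqref{points} and \eqref{rankbound},
$$
\#X(L_d)> p^{6d(d-1)}\qquad\textrm{and}\qquad\rank\Jac(X)(L_d)\leq\kappa\,p^{32d}.
$$
Given a large $r$, the largest $d$ with $\kappa p^{32d}\leq r$ satisfies $d=\log r/(32\log p)+O_p(1)$. For this $d$,
$$
\log\#X(L_d)\geq\left(\frac{3}{512\log p}+o(1)\right)(\log r)^2 ,
$$
and Corollary \ref{onecurve} follows. \qed

\end{document}
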